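\documentclass{amsproc}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\const}{{\mathcal C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tilefam}{\mathcal{T}_*}
\newcommand{\ang}[1]{\left\langle #1 \right\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}

\title[Optimal supports for wave packet frames]{On the optimal supports of smooth wave packet frames adapted to tilings of frequency space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, up to constant factors, how large the supports of smooth wave packets must be if they are to form a frame which is adapted to a given tiling of frequency space and is stable under small affine perturbations of the tiles. The tiling need only be an oversampled covering of bounded overlap. For the regular tilings of Gressman \cite{G} we find two sharp thresholds, with no stability assumed. His logarithmic integral condition is necessary for a single window. A bounded family of windows exists precisely up to exponential growth in the number of tile shapes, and it can be chosen with both frame bounds arbitrarily close to $1$. The proofs combine the construction of Ingham \cite{I} with a duality argument related to work of Carbery, H\"anninen, and Valdimarsson \cite{CHV}.
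\end{abstract}
\maketitle

\section{Introduction}

The article \cite{G} of Gressman constructs frames of smooth, compactly supported wave packets for a large class of tilings of frequency space, in response to a need which arose in the study of multilinear oscillatory integrals \cite{GU}. The obstacle is that a compactly supported packet has a Fourier tail, and the tails of many tiles of different shapes can accumulate at one frequency. In \cite{G} this is prevented by requiring that the shapes vary slowly and that a function $K$ which counts them has a convergent logarithmic integral.

That theorem does not say whether its hypotheses are necessary or what is possible when they fail, and its frame bounds may differ by a factor as large as the overlap of the tiles. The main goal here is to replace the sufficient condition by a two-sided estimate for the size of the supports, valid without any regularity of the tiling. A second goal is to find exactly which functions $K$ can be allowed, and to obtain nearly tight frames for all of them.

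We largely keep the notation of \cite{G}. The symbol $|\cdot|$ stands for the $\ell^\infty$ norm on $\R^d$ and the associated operator norm, and $Q:=[-\frac12,\frac12]^d$. A \textit{tile} is a pair $T=(D_T,\xi_T)\in \mathrm{GL}_d(\R)\times\R^d$. We put
\[ x_T(\xi):=D_T^{-1}(\xi-\xi_T), \qquad tT:=\{\xi : x_T(\xi)\in tQ\}, \]
and also write $T$ for the set $1T$. For $\const\ge1$ and $\theta\in(0,1)$, a countable family $\tilefam$ of tiles is a \textit{$(\const,\theta)$-tiling} if almost every $\xi$ lies in at least one of the sets $(1-\theta)T$ and in at most $\const$ of the sets $T$. A \textit{window of radius $R$} is an $L^2$ function supported in $[-R,R]^d$. It is \textit{symmetric} if it is real and invariant under permutations and sign changes of the coordinates. Given a window $\psi_T$ for each tile, let
\[ \psi_{T,k}(y):=|\det D_T|^{1/2}e^{2\pi i \xi_T\cdot y}\psi_T(k+D_T^ty), \qquad k\in\Z^d. \]
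The windows generate a \textit{frame with bounds $(A,B)$} if
\[ A\|f\|^2\le\sum_{T\in\tilefam}\sum_{k\in\Z^d}|\ang{f,\psi_{T,k}}|^2\le B\|f\|^2 \quad\text{for all } f\in L^2(\R^d), \]
and a \textit{Bessel sequence with bound $B$} if the upper inequality holds.

Shapes are compared by $\Delta(T,T'):=\log_2\max\{|D_T^{-1}D_{T'}|,|D_{T'}^{-1}D_T|\}$. Let $K:[1,\infty)\to[1,\infty)$ be nondecreasing. We call a $(\const,\theta)$-tiling \textit{$(\const,\theta,K)$-regular} if there is a function $\rho:\tilefam\to[1,\infty)$ such that
\begin{enumerate}
\item[(R1)] $\Delta(T,T')\le\const$ whenever $T,T'\in\tilefam$ and $T'$ meets $\rho(T)T$;
\item[(R2)] for each $t\geq 1$, the shapes of the tiles with $\rho(T)\le t$ are covered by at most $K(t)$ balls of $\Delta$-radius $\const$.
\end{enumerate}
The admissible tilings of \cite{G} are the regular tilings for which
\begin{equation}\label{kcond} \int_1^\infty\frac{\ln K(t)}{t^2}\,dt<\infty. \end{equation}
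Theorem 2 of \cite{G} states that, under \eqref{kcond}, one symmetric $C^\infty$ window generates a frame with bounds $(1-\epsilon,\const+\epsilon)$ for every such tiling.

Our first theorem identifies what a common window really requires. Define the \textit{overlap function}
\[ N(t):=\operatorname*{ess\,sup}_{\xi}\#\{T\in\tilefam:\xi\in tT\}, \qquad t\ge1. \]
For $\delta\in(0,1)$, a tile $T'$ is a \textit{$\delta$-perturbation} of $T$ if $|x_{T'}-x_T|\le\delta(1+|x_T|)$ on all of $\R^d$. This allows a small relative change of center and of shape. A $\delta$-perturbation of $\tilefam$ replaces each $T$ by such a $T'$, which inherits the window of $T$.

\begin{theorem}[Tilings with a common window]\label{singlethm}
For a $(\const,\theta)$-tiling $\tilefam$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\int_1^\infty t^{-2}\ln N(t)\,dt<\infty$.
\item[(b)] For each $\epsilon\in(0,1)$, one symmetric $C^\infty$ window generates a frame with bounds $(1-\epsilon,\const+\epsilon)$ for every $\frac{\theta}{20}$-perturbation of $\tilefam$.
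\item[(c)] For some $\delta \in (0,1)$, each $\delta$-perturbation of $\tilefam$ admits a nonzero common window, possibly depending on the perturbation, which generates a Bessel sequence.
\end{enumerate}
The window in \textup{(b)} may be taken to depend only on $d,\const,\theta,\epsilon$ and a nondecreasing majorant of $N$ satisfying \textup{(a)}.
\end{theorem}

Regular tilings have $N(t)\le \const' t^dK(t)$ by \cite[Proposition 5]{G}, so this contains Theorem 2 of \cite{G}. The sufficiency of (a) is essentially implicit in the proof given there; its necessity is the new part. Perturbations cannot be left out of (c). The doubles of the intervals $\pm[2^j,2^{j+1}]$, $j\in\Z$, have $N(2)=\infty$, yet they carry wavelet frames, because a zero of $\widehat\psi$ can be placed exactly where the tails accumulate. We do not characterize the individual tilings which are rescued by such exact vanishing.

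Other constructions of compactly supported frames for general coverings, such as \cite{NR,V,BV}, give sufficient conditions for coverings whose neighboring pieces are comparable. Necessary density conditions for wave packet systems appear in \cite{CKS}, and the recent existence theory of \cite{CKP} concerns lattice Gabor systems, which have one tile shape. We know of no earlier result which bounds the supports from both sides in terms of the geometry of a general tiling.

To obtain one, we let the window depend on the tile. Put $p_n:=2^{-n-1}$ for $n\ge0$, so that $\sum p_n=1$. A family of real numbers $(r_T)_{T\in\tilefam}$ will be called a \textit{budget} if
\begin{equation}\label{budget} \sum_{T\in\tilefam}e^{-r_T}\prod_{n=0}^\infty\mu(2^nT)^{p_n}\le1 \end{equation}
for every absolutely continuous probability measure $\mu$ on $\R^d$. Concentrating $\mu$ on one tile shows that $r_T\ge0$. The geometric mean in \eqref{budget} plays the part of the one in Szeg\H{o}'s theorem on weighted polynomial approximation. Our main theorem says that budgets are the possible radii.

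\begin{theorem}[Optimal supports for arbitrary tilings]\label{mainthm}
Let $\tilefam$ be a $(\const,\theta)$-tiling of $\R^d$ and let $\epsilon\in(0,1)$.
\begin{enumerate}
\item For every budget $(r_T)$ there are symmetric $C^\infty$ windows $\psi_T$ of radius
\[ C_d\,\theta^{-1}\big(r_T+\ln(2\const/\epsilon)\big) \]
which generate a frame with bounds $(1-\epsilon,\const+\epsilon)$ for $\tilefam$ and all of its $\frac\theta{20}$-perturbations. They satisfy $\widehat\psi_T\ge\frac12$ on $(1-\theta)Q$ and lie in a bounded subset of the Schwartz class depending only on $d$ and $\theta$.
\item Suppose also that $\Delta(T,T')\le\const$ for intersecting tiles. For every budget there are $C^\infty$ windows of radius $C(1+r_T)$ which generate a frame for $\tilefam$ with bounds $(1-\epsilon,1+\epsilon)$. They satisfy $\widehat\psi_T\ge\frac12\const^{-1/2}$ on $(1-\theta)Q$ and lie in a bounded subset of the Schwartz class. This subset and $C$ depend only on $d,\const,\theta,\epsilon$.
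\item Conversely, suppose that nonzero windows $\psi_T$ of radius $R_T$ generate a Bessel sequence with bound $B$ for every $\delta$-perturbation of $\tilefam$. Let $c_T:=\max_Q|\widehat\psi_T|$. Then
\[ r_T:=C_{d,\delta}\big(R_T+\ln(\sqrt B/c_T)\big) \]
is a budget.
\end{enumerate}
\end{theorem}

Every tiling has budgets: if the tiles are listed as $T_1,T_2,\ldots$, then $r_{T_j}=2\ln(j+1)$ is one. A bounded budget exists exactly when
\[ \mathfrak S(\tilefam):=\sup_\mu\sum_{T\in\tilefam}\prod_{n=0}^\infty\mu(2^nT)^{p_n} \]
is finite. Finiteness of $\mathfrak S(\tilefam)$ is therefore necessary and sufficient for a perturbation-stable frame whose windows form a bounded subset of $C_c^\infty$ with $\inf c_T>0$. With the normalizations of part (1), the least common radius is $\ln\mathfrak S(\tilefam)$ up to additive and multiplicative constants.

For regular tilings a budget can be written down, and the resulting condition on $K$ is sharp even for frames which are not stable.

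\begin{theorem}[Sharp thresholds for regular tilings]\label{threshthm}
Let $K:[1,\infty)\to[1,\infty)$ be any nondecreasing function.
\begin{enumerate}
\item Every $(\const,\theta,K)$-regular tiling has the budget
\[ r_T=C_{d,\const}+\frac{\ln K(2\rho(T))}{\rho(T)}. \]
In particular, if $\ln K(t)=O(t)$, then every such tiling has a frame with bounds $(1-\epsilon,1+\epsilon)$ as in Theorem \ref{mainthm}\textup{(2)}, with windows in a bounded subset of $C_c^\infty$ depending only on $d,\const,\theta,K,\epsilon$.
\item There is a $(3^{d+1},\frac12,K)$-regular tiling by cubes with the following property. If windows $\psi_T$ of radius $R$ with $\max_Q|\widehat\psi_T|\ge c>0$ generate a Bessel sequence with bound $B$, then
\[ \sup_{t\ge1}\frac{\ln K(t)}{t}\le C_d\big(1+R+\ln(\sqrt B/c)\big). \]
If the windows are all equal, the same bound holds for $\int_1^\infty t^{-2}\ln K(t)\,dt$.
\end{enumerate}
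\end{theorem}

Thus, for $\const\ge3^{d+1}$ and $\theta\le\frac12$, every regular tiling has a common window if and only if \eqref{kcond} holds, and every regular tiling has a bounded, nondegenerate family of windows if and only if $K$ grows at most exponentially. Since \eqref{kcond} forces $\ln K(t)=o(t)$, all admissible tilings in the sense of \cite{G} have nearly tight frames. Exact tightness is impossible in general; see the end of Section \ref{mainsec}.

As an example, cut each box $\prod_i\pm[2^{j_i},2^{j_i+1}]$, $j\in\Z^d$, into $m:=\lceil\ln(2+|j|)\rceil$ equal parts in every direction and double the pieces. With $\rho:=\max\{1,m/4\}$, the set $\rho(T)T$ meets only tiles whose index differs from $j$ by at most $2$, so the tiling is regular with $K(t)=(2e^{4t})^d$. Theorem \ref{threshthm} applies, whereas the corresponding example in \cite{G} needs a power of the logarithm greater than $1$.

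The paper is organized as follows. Section \ref{discretesec} reduces frame inequalities to pointwise sums in frequency. Section \ref{decaysec} gives matching upper and lower bounds for the Fourier decay of a window of given radius. Theorem \ref{singlethm} is proved in Section \ref{singlesec}. Section \ref{geomsec} contains the duality principle which explains \eqref{budget}, and Sections \ref{mainsec} and \ref{threshsec} prove Theorems \ref{mainthm} and \ref{threshthm}.

\section{Discrete frames and pointwise sums in frequency}\label{discretesec}

Both results of this section rest on the periodization method of Hern\'andez, Labate, and Weiss \cite{HLW}; see also \cite{LWW} and \cite[Section 2]{G}. Fix a tile $T$ and $f,\psi_T\in L^2$, and set $F(x):=|\det D_T|^{1/2}\widehat f(\xi_T+D_Tx)$. By Plancherel's identity, $\ang{f,\psi_{T,k}}$ is the $k$-th Fourier coefficient of the periodization of $F\overline{\widehat\psi_T}$. Hence
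\begin{equation}\label{period} \sum_{k\in\Z^d}|\ang{f,\psi_{T,k}}|^2=\int_Q\Big|\sum_{l\in\Z^d}F(x+l)\overline{\widehat\psi_T(x+l)}\Big|^2dx. \end{equation}
Given $\theta$, we partition $\R^d$ into the sets
\[ Q_\theta:=(1-\tfrac\theta4)Q,\qquad S_0:=Q\setminus Q_\theta,\qquad S_n:=2^nQ\setminus2^{n-1}Q\quad(n\ge1). \]

\begin{proposition}[Frame bounds from pointwise bounds]\label{frameprop}
Let $\psi_T\in L^2$ be indexed by a countable family of tiles, and write $g_T:=\widehat\psi_T$. Suppose that $0<\tau<A_1\le A_2$ and that, for almost every $\xi$ and all $n\ge0$,
\begin{gather}
A_1^2\le\sum_T|(g_T\one_{Q_\theta})(x_T(\xi))|^2\le A_2^2, \label{core}\\
\sum_T|(g_T\one_{S_n})(x_T(\xi))|^2\le\tau^22^{-nd}4^{-n-1}. \label{tails}
\end{gather}
Then the $\psi_T$ generate a frame with bounds $((A_1-\tau)^2,(A_2+\tau)^2)$.
\end{proposition}
\begin{proof}
Write $g_T=g_T\one_{Q_\theta}+\sum_ng_T\one_{S_n}$. The series converges in $L^2$, so the array of coefficients $\ang{f,\psi_{T,k}}$ splits accordingly. For the first piece, only $l=0$ contributes to \eqref{period}. By \eqref{core}, the $\ell^2$ norm of its array lies between $A_1\|f\|$ and $A_2\|f\|$.

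For almost every $x$, at most $2^{nd}$ of the points $x+l$ belong to $S_n$. By \eqref{period}, Cauchy--Schwarz, and \eqref{tails}, the array coming from $S_n$ has norm at most $\tau2^{-n-1}\|f\|$. The triangle inequality in $\ell^2$ finishes the proof.
\end{proof}

In the other direction we need only the following form of \cite[Proposition 4.1]{HLW}.

\begin{proposition}[Pointwise bounds from Bessel bounds]\label{besselprop}
If windows $\psi_T$ generate a Bessel sequence with bound $B$, then $\sum_T|\widehat\psi_T(x_T(\xi))|^2\le B$ for every $\xi\in\R^d$. In particular, $|\widehat\psi_T|^2\le B$ everywhere.
\end{proposition}
\begin{proof}
Fix finitely many tiles and let $\widehat f$ be the $L^2$-normalized indicator of a small cube centered at $\xi$. For each of these tiles the inner sum in \eqref{period} has at most one nonzero term, so \eqref{period} equals the average of $|\widehat\psi_T\circ x_T|^2$ over the cube. Shrink the cube and use the continuity of $\widehat\psi_T$.
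\end{proof}

\section{Fourier decay of functions with prescribed support}\label{decaysec}

This section shows that decay by a factor $e^{-a_n}$ at distance $2^n$, for all $n$, costs a radius of about $\sum p_na_n$. The construction uses Ingham's products of sinc functions \cite{I}, as does \cite{G}. What matters here is that the radius depends linearly on the exponents.

\begin{proposition}[Kernels with prescribed tails]\label{kernelprop}
Let $\gamma>0$, and let $b_n\ge1$ satisfy $b:=\sum_{n\ge0}2^{-n}b_n<\infty$. There is a symmetric window of radius $C_db/\gamma$ whose Fourier transform $\kappa$ is a probability density with
\[ \int_{|y|\ge2^n\gamma}\kappa(y)\,dy\le e^{-b_n}\qquad\text{for all } n\ge0. \]
\end{proposition}
\begin{proof}
By scaling, assume $\gamma=1$. Taking a tensor product and replacing $b_n$ by $b_n+\ln d$ reduces matters to $d=1$. Let $k_n:=\lceil b_n+n+b\rceil$ and
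\[ \Pi(y):=\prod_{n=0}^\infty\left(\frac{\sin(e2^{-n}y)}{e2^{-n}y}\right)^{2k_n}. \]
This is the characteristic function of a sum $X$ of independent centered uniform random variables. Since $b\ge2$, we have $|X|\le\sigma:=2e\sum2^{-n}k_n\le28b$. Therefore $\Pi$ is the Fourier transform of a symmetric window of radius $\sigma/2\pi$. Also $\Pi\geq 0$ and $\Pi(y)=\mathbb E\cos(yX)\ge1-\sigma^2y^2/2$, so $\int\Pi\ge1/\sigma$.

Set $\kappa:=\Pi/\int\Pi$. Keeping only the $n$-th factor of $\Pi$ gives
\[ \int_{|y|\ge2^n}\kappa\le\sigma2^{n+1}e^{-2k_n}\le56be^{-2b}e^{-2b_n}\le e^{-b_n}, \]
because $56be^{-2b}\le112e^{-4}<e$.
\end{proof}

\begin{corollary}[Windows with prescribed tails]\label{windowcor}
Let $\theta,\tau\in(0,1)$ and $0<\gamma\le\theta/20$. Let $a_n\ge0$ satisfy $a:=\sum p_na_n<\infty$, and let $\chi:\R^d\to[0,1]$ be smooth and supported in $(1-\frac\theta2)Q$. There is a $C^\infty$ window $\psi$ of radius $C_d\gamma^{-1}(a+\ln(2/\tau))$ such that $0\le\widehat\psi\le1$ and
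\begin{align}
|\widehat\psi(x)-\chi(x)|&\le\tau+\sup_{|y|\le\gamma}|\chi(x-y)-\chi(x)| &&\text{for all } x\in\R^d, \label{approx}\\
\widehat\psi(x)^2&\le\tau^22^{-nd}4^{-n-1}e^{-a_{n+1}} &&\text{for } x\in S_n,\ n\ge0. \label{wtail}
\end{align}
Its Schwartz seminorms are bounded in terms of $d$ and the derivatives of $\chi$ alone, and it is symmetric if $\chi$ is.
\end{corollary}
\begin{proof}
Apply Proposition \ref{kernelprop} with
\[ b_n:=a_{n+1}+\ln(1/\tau)+(n+1)(n+d+1), \]
for which $b\le4a+2\ln(1/\tau)+C_d$, and define $\widehat\psi:=\chi*\kappa$. The claims about support and symmetry are immediate, and \eqref{approx} follows from $e^{-b_0}\le\tau$.

The distance from $S_n$ to the support of $\chi$ is at least $\theta/8$ for $n=0$, at least $\theta/4$ for $n=1$, and at least $2^{n-3}$ for $n\ge2$. In each case it is at least $2^n\gamma$. Thus $\widehat\psi\le e^{-b_n}$ on $S_n$, which implies \eqref{wtail}. Finally, $b_n\ge(n+1)^2$ bounds every moment of $\kappa$ uniformly, and $\partial^\beta\widehat\psi=(\partial^\beta\chi)*\kappa$. This gives the Schwartz bounds.
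\end{proof}

The converse is a quantitative version of the convergence of the logarithmic integral. We use two classical facts \cite[Chapters 6 and 11]{B}. If $u\not\equiv0$ is entire of exponential type at most $\sigma$ and $|u|\le1$ on $\R$, then $|u'|\le\sigma$ on $\R$, and for nonreal $z$,
\begin{equation}\label{poisson} \ln|u(z)|\le\sigma|\operatorname{Im}z|+\frac1\pi\int_\R\frac{|\operatorname{Im}z|}{|s-z|^2}\ln|u(s)|\,ds. \end{equation}
If $g$ is the Fourier transform of a window of radius $R$ and $|g|\le1$, the first fact gives
\begin{equation}\label{bernstein} |g(x)-g(y)|\le2\pi dR|x-y|. \end{equation}
For such a $g$ and $\delta\in(0,1)$, define
\[ E_\delta(y):=\{z:|z-y|\le\delta(1+|y|)\},\qquad \alpha_n(g,\delta):=\sup_{y\in2^nQ}\ln\frac1{\max_{E_\delta(y)}|g|}\ge0. \]

\begin{proposition}[Lower bounds on all large cubes]\label{lowerprop}
Let $g$ be the Fourier transform of a nonzero window of radius $R$. Suppose that $|g|\le1$, and let $c:=\max_Q|g|$. Then $c>0$ and
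\[ \sum_{n=0}^\infty p_n\alpha_n(g,\delta)\le C_{d,\delta}\big(R+\ln(1/c)\big). \]
\end{proposition}
\begin{proof}
Analyticity gives $c>0$. Choose $x_0\in Q$ with $|g(x_0)|=c$. For $|\omega|=1$, the function $u_\omega(s):=g(x_0+s\omega)$ has type at most $2\pi dR$. Average \eqref{poisson} over the unit circle, using the subharmonicity of $\ln|u_\omega|$ and the bound $|s-z|\le1+|s|$ there. The result is
\begin{equation}\label{logint} \int_\R\frac{\ln(1/|u_\omega(s)|)}{(1+|s|)^2}\,ds\le5\big(2\pi dR+\ln(1/c)\big). \end{equation}

Fix a finite $\frac\delta2$-net $\Omega$ in $\{|\omega|=1\}$. Let $\beta_k$ be the supremum of $\ln(1/\max_{E_\delta(y)}|g|)$ over all $y$ with $2^k\le1+|y|<2^{k+1}$. For such a $y$, write $y-x_0=s_0\omega_0$ with $|\omega_0|=1$ and $0\le s_0\le1+|y|$, and take $\omega\in\Omega$ within $\delta/2$ of $\omega_0$. If $|s-s_0|\le\delta2^{k-1}$, then $x_0+s\omega\in E_\delta(y)$ and $|s|\le2^{k+2}$. Consequently
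\[ \delta2^k\beta_k\le\sum_{\omega\in\Omega}\int_{|s|\le2^{k+2}}\ln\frac1{|u_\omega(s)|}\,ds. \]
Since $\alpha_n\le\beta_0+\cdots+\beta_n$, it follows that
\[ \sum_np_n\alpha_n\le\sum_k2^{-k}\beta_k\le\frac1\delta\sum_{\omega\in\Omega}\int_\R\Big(\sum_{k\geq 0:\,2^{k+2}\ge|s|}4^{-k}\Big)\ln\frac1{|u_\omega(s)|}\,ds. \]
The sum in parentheses is at most $C(1+|s|)^{-2}$, so \eqref{logint} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{singlethm}}\label{singlesec}

We begin with two lemmas which will also serve for Theorem \ref{mainthm}. Call an array of numbers $a_{T,n}\ge0$ a \textit{decay scheme} for $\tilefam$ if
\begin{equation}\label{scheme} \sum_{T\in\tilefam}e^{-a_{T,n}}\one_{2^nT}\le1\quad\text{almost everywhere, for each } n\ge0, \end{equation}
and if each of the \textit{costs} $a_T:=\sum_np_na_{T,n}$ is finite.

\begin{lemma}[Frames from decay schemes]\label{schemelemma}
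Given a decay scheme for a $(\const,\theta)$-tiling, the conclusion of Theorem \ref{mainthm}\textup{(1)} holds with $a_T$ in place of $r_T$. The window $\psi_T$ depends only on $d,\const,\theta,\epsilon$ and the sequence $(a_{T,n})_{n\geq 0}$.
\end{lemma}
\begin{proof}
Fix a smooth symmetric $\chi:\R^d\to[0,1]$ which equals $1$ on $(1-\frac{3\theta}4)Q$ and is supported in $(1-\frac\theta2)Q$. Let $\psi_T$ come from Corollary \ref{windowcor} with $\gamma:=\theta/20$, $\tau:=\epsilon/(9\const)$, and $a_n:=a_{T,n}$. By \eqref{approx}, $\widehat\psi_T\ge1-\tau$ on $(1-\frac{17\theta}{20})Q$.

If $T'$ is a $\frac\theta{20}$-perturbation of $T$, then $s:=2|x_T|$ and $s':=2|x_{T'}|$ satisfy $|s-s'|\le\frac\theta{20}(2+s)$. Hence
\[ (1-\theta)T\subset(1-\tfrac{17\theta}{20})T',\qquad(1-\tfrac\theta4)T'\subset T,\qquad2^nT'\subset2^{n+1}T. \]
The first two inclusions give \eqref{core} for the perturbed family, with $A_1=1-\tau$ and $A_2=\sqrt\const$. The third, together with \eqref{wtail} and \eqref{scheme}, gives \eqref{tails}. Proposition \ref{frameprop} yields the frame bounds $(1-2\tau)^2\ge1-\epsilon$ and $(\sqrt\const+\tau)^2\le\const+\epsilon$.
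\end{proof}

\begin{lemma}[Points reached by perturbations]\label{reachlemma}
If $z\in E_\delta(x_T(\xi))$, then some $\delta$-perturbation $T'$ of $T$ has $x_{T'}(\xi)=z$.
\end{lemma}
\begin{proof}
Let $x:=x_T(\xi)$ and $w:=(z-x)/(1+|x|)$, so that $|w|\le\delta$. Let $\lambda$ be a signed coordinate functional with $\lambda(x)=|x|$. The affine map $x_{T'}:=x_T+(1+\lambda(x_T))w$ is invertible because $\delta<1$, and it has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singlethm}]
For any nondecreasing $M:[1,\infty)\to[1,\infty]$,
\begin{equation}\label{dyadic} \sum_np_n\ln M(2^n)\le\int_1^\infty\frac{\ln M(t)}{t^2}\,dt\le2\sum_np_n\ln M(2^n). \end{equation}
If $M\ge N$ has a finite integral, then $a_{T,n}:=\ln M(2^n)$ is a decay scheme independent of $T$. Lemma \ref{schemelemma} therefore gives (b) and the last assertion of the theorem. Clearly (b) implies (c).

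Suppose that (a) fails, and fix $\delta\in(0,1)$. We construct a $\delta$-perturbation which has no common window. Put
\[ N_n:=\min\{N(2^n),e^{2^n}\},\quad P_n:=\lceil2^{n+2}/\delta\rceil^d,\quad L_n:=\big\lfloor(2^{-n-2}N_n/P_n)^{1/(d+2)}\big\rfloor. \]
The sequence $N_n$ is nondecreasing, and $\sum p_n\ln N_n=\infty$ by \eqref{dyadic}. At stage $n=0,1,2,\ldots$ we perturb $L_n^{d+2}$ tiles not used before, doing nothing if $L_n=0$.

Choose a point $\xi_n$ lying in at least $N_n$ of the sets $2^nT$. Earlier stages have used at most $\sum_{k<n}2^{-k-2}N_k\le N_n/2$ tiles. Divide $2^nQ$ into $P_n$ cubes of side at most $\delta/4$. One of these cubes contains $x_T(\xi_n)$ for at least $L_n^{d+2}$ unused tiles. Select that many, and let $y_n$ be a point of the cube. For each selected tile,
\[ E_{\delta/2}(y_n)\subset E_\delta(x_T(\xi_n)). \]
Divide $E_{\delta/2}(y_n)$ into $L_n^d$ congruent cubes. By Lemma \ref{reachlemma}, we can perturb the selected tiles so that each of the $L_n^d$ centers equals $x_{T'}(\xi_n)$ for $L_n^2$ of them. Tiles which are never selected are left unchanged.

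Suppose that a nonzero window $\psi$ of radius $R$ generates a Bessel sequence for the perturbed family. Normalize the bound to be $1$ and put $g:=\widehat\psi$. Proposition \ref{besselprop} gives $|g|\le1$ everywhere and $|g|\le1/L_n$ at each center from stage $n$. By \eqref{bernstein}, $|g|\le(1+2\pi dR2^n)/L_n$ on $E_{\delta/2}(y_n)$. For every $n$, including those with $L_n=0$, we obtain
\[ \ln N_n\le(d+2)\ln(1+L_n)+C(n+1)\le(d+2)\alpha_n(g,\delta/2)+C'(n+1), \]
with $C,C'$ independent of $n$. Proposition \ref{lowerprop} now gives $\sum p_n\ln N_n<\infty$, a contradiction.
\end{proof}

\section{Geometry of dilated tiles and a duality principle}\label{geomsec}

The main task of this section is to produce a decay scheme from the single inequality \eqref{budget}. The result is a relative of the factorization theorems for weighted geometric means in \cite{CHV}. Since there are infinitely many factors here, we give a direct variational proof.

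\begin{proposition}[Budgets and decay schemes]\label{dualprop}
The costs of a decay scheme form a budget. Conversely, for every budget $(r_T)$ there is a decay scheme with $a_T\le r_T+\ln8$ for all $T$.
\end{proposition}
\begin{proof}
The inequality between arithmetic and geometric means gives
\[ e^{-a_T}\prod_n\mu(2^nT)^{p_n}\le\sum_np_ne^{-a_{T,n}}\mu(2^nT). \]
Summing over $T$ and using \eqref{scheme} proves the first claim.

For the converse, fix a finite subfamily $\mathcal F$ and an integer $M\ge1$ so large that $Q\subset2^MT$ for all $T\in\mathcal F$. For $n<M$ let $U_{T,n}:=2^nT$ and $q_n:=p_n$. Let $U_{T,M}:=\R^d$ and $q_M:=2^{-M}$, so that $\sum_{n\le M}q_n=1$. For absolutely continuous probability measures $\mu$, define
\[ H_T(\mu):=\prod_{n\le M}\mu(U_{T,n})^{q_n},\qquad\Phi(\mu):=\sum_{T\in\mathcal F}e^{-r_T}H_T(\mu). \]
Applying \eqref{budget} to the average of $\mu$ and Lebesgue measure on $Q$ shows that $\Phi\le2$. Now $\Phi$ is a continuous function of the masses of the finitely many atoms of positive Lebesgue measure generated by the sets $U_{T,n}$. It therefore attains its maximum at some $\mu_*$.

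We claim that $\mu_*(T)>0$ for every $T\in\mathcal F$. Otherwise $H_T(\mu_*)=0$, and if $\nu$ is normalized Lebesgue measure on $T$, then
\[ \Phi((1-s)\mu_*+s\nu)\ge(1-s)\Phi(\mu_*)+e^{-r_T}s^{1-q_M}. \]
For small $s>0$ this exceeds $\Phi(\mu_*)$, which is impossible.

We may thus differentiate $\Phi((1-s)\mu_*+s\nu)$ at $s=0$ for any absolutely continuous probability measure $\nu$. The derivative is nonpositive, which means that
\[ \sum_{T\in\mathcal F}\sum_{n\le M}\frac{q_ne^{-r_T}H_T(\mu_*)}{\mu_*(U_{T,n})}\,\nu(U_{T,n})\le\Phi(\mu_*)\le2. \]
Define $a_{T,n}$ by setting the fraction equal to $2e^{-a_{T,n}}$. Since $\nu$ is arbitrary, $\sum_{T,n}e^{-a_{T,n}}\one_{U_{T,n}}\le1$ almost everywhere. In particular $a_{T,n}\ge0$. Moreover,
\[ \sum_{n\le M}q_na_{T,n}=r_T+\ln2+\sum_{n\le M}q_n\ln\frac1{q_n}\le r_T+\ln8. \]

Finally let $\mathcal F$ increase to $\tilefam$ and let $M\to\infty$. For fixed $T$ and $n$, the numbers $a_{T,n}$ eventually lie in $[0,(r_T+\ln8)/p_n]$, so a diagonal subsequence converges for all $(T,n)$. Fatou's lemma preserves both \eqref{scheme} and the bound on the costs.
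\end{proof}

We also need the volume count from \cite[Proposition 4]{G}, whose proof we recall.

\begin{lemma}[Counting tiles of comparable shape]\label{countlemma}
Let $\tilefam$ be a $(\const,\theta)$-tiling, $T_0$ any tile, $\xi\in\R^d$, and $t\ge1$. At most $C_0t^d$ tiles $T\in\tilefam$ satisfy both $\Delta(T,T_0)\le\const$ and $\xi\in tT$, where $C_0:=\const2^{(2\const+1)d}$.
\end{lemma}
\begin{proof}
Each such tile lies in $\xi+2^{\const+1}tD_{T_0}Q$ and has volume at least $2^{-\const d}|\det D_{T_0}|$. Almost every point belongs to at most $\const$ of them.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{mainsec}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Part (1) follows from Proposition \ref{dualprop} and Lemma \ref{schemelemma}.

For part (2), take the same decay scheme, let $\chi$ and $\tau=\epsilon/(9\const)$ be as in Lemma \ref{schemelemma}, and put
\[ \Sigma(\xi):=\sum_{T'\in\tilefam}\chi(x_{T'}(\xi))^2. \]
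Then $1\le\Sigma\le\const$ almost everywhere. If $T'$ meets $T$, then $\Delta(T,T')\le\const$ and $\xi_T\in(1+2^\const)T'$, so Lemma \ref{countlemma} bounds the number of such $T'$. It follows that $\Sigma(\xi_T+D_Tx)$ is smooth in the interior of $Q$, with values in $[1,\const]$ and with derivatives bounded in terms of $d,\const,\theta$. The functions
\[ \chi_T(x):=\chi(x)\,\Sigma(\xi_T+D_Tx)^{-1/2}, \]
extended by zero outside $Q$, are therefore uniformly smooth. Let $\Lambda$ be a common Lipschitz constant. They take values in $[0,1]$, are at least $\const^{-1/2}$ on $(1-\theta)Q$, and satisfy $\sum_T\chi_T(x_T(\xi))^2=1$ almost everywhere.

Apply Corollary \ref{windowcor} to $\chi_T$ with $a_n:=a_{T,n}$ and $\gamma:=\min\{\theta/20,\tau/\Lambda\}$. The resulting windows have the stated radii and Schwartz bounds, and $|\widehat\psi_T-\chi_T|\le2\tau$ by \eqref{approx}. This gives $\widehat\psi_T\ge\frac12\const^{-1/2}$ on $(1-\theta)Q$. For almost every $\xi$, the vector $((\widehat\psi_T\one_{Q_\theta})(x_T(\xi)))_T$ differs from the unit vector $(\chi_T(x_T(\xi)))_T$ in at most $\const$ entries, by at most $2\tau$ in each. Hence \eqref{core} holds with $A_1=1-2\tau\sqrt\const$ and $A_2=1+2\tau\sqrt\const$, while \eqref{tails} follows from \eqref{wtail} and \eqref{scheme}. Since $(2\sqrt\const+1)\tau\le\epsilon/3$, Proposition \ref{frameprop} proves (2).

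For part (3), divide the windows by $\sqrt B$, so that $B=1$, and write $g_T:=\widehat\psi_T$. Fix $\xi$. By Lemma \ref{reachlemma}, each tile can be perturbed so that $x_{T'}(\xi)$ is a point where $|g_T|$ attains its maximum over $E_\delta(x_T(\xi))$. Proposition \ref{besselprop} then gives $|g_T|\le1$ and
\[ \sum_{T\in\tilefam}\max_{E_\delta(x_T(\xi))}|g_T|^2\le1. \]
Thus $a_{T,n}:=2\alpha_n(g_T,\delta)$ satisfies \eqref{scheme}. Its costs are at most $C_{d,\delta}(R_T+\ln(1/c_T))$ by Proposition \ref{lowerprop}. They form a budget by Proposition \ref{dualprop}, and so does any larger family.
\end{proof}

One cannot take $\epsilon=0$ in part (2), even for $K\equiv1$. Consider the tiles $(2\Id,l)$, $l\in\Z^d$, together with the tile $T_1:=(2\sqrt2\Id,0)$. The frame operator is a sum $W_0+W_1$, where $W_1$ is the contribution of $T_1$. The operator $W_0$ commutes with translations by $\frac12\Z^d$, and $W_1$ commutes with translations by $\frac1{2\sqrt2}\Z^d$. If the frame were tight, $W_1$ would commute with both groups. Their sum is dense, so $W_1$ would be a Fourier multiplier. The polarized form of \eqref{period}, tested on functions concentrated near $x$ and $x+e_1$, would then give $\widehat\psi_{T_1}(x)\widehat\psi_{T_1}(x+e_1)=0$ for all $x$. By analyticity, $\psi_{T_1}=0$.

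\section{Proof of Theorem \ref{threshthm}}\label{threshsec}

The positive part rests on the fact that a tile needs extra decay only beyond the distance $\rho(T)$, where it is cheap.

\begin{proof}[Proof of Theorem \ref{threshthm}\textup{(1)}]
Define $j(T)\ge1$ by $2^{j(T)-1}\le\rho(T)<2^{j(T)}$. With $C_0$ as in Lemma \ref{countlemma}, set
\[ a_{T,n}:=\ln\big(2C_0(n+1)2^{nd}\big)+\one_{n\ge j(T)}\ln K(2^{j(T)}). \]
Fix $n$ and a point $\xi$ lying in some tile $T_0\in\tilefam$, and consider the tiles with $\xi\in2^nT$. If $j(T)>n$, then $\rho(T)T$ meets $T_0$. By (R1) and Lemma \ref{countlemma} there are at most $C_02^{nd}$ such tiles, and they contribute at most $\frac12$ to \eqref{scheme}.

For each $j\in\{1,\ldots,n\}$, (R2) and Lemma \ref{countlemma} allow at most $C_02^{nd}K(2^j)$ tiles with $j(T)=j$. These contribute at most $1/(2n+2)$. Hence $(a_{T,n})$ is a decay scheme, and its costs satisfy
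\[ a_T\le C_{d,\const}+2^{-j(T)}\ln K(2^{j(T)})\le C_{d,\const}+\frac{\ln K(2\rho(T))}{\rho(T)}. \]
Proposition \ref{dualprop} gives the budget. It is bounded when $\ln K(t)=O(t)$, and Theorem \ref{mainthm}(2) applies because (R1) makes intersecting tiles comparable.
\end{proof}

For the negative part we take a Whitney-type decomposition around a sequence of finite-stage Cantor sets. Each cube in their construction has so many children that no window can be small on all of them.

\begin{proof}[Proof of Theorem \ref{threshthm}\textup{(2)}]
\textit{The tiling.} For $n\ge0$, put $t_n:=2^{n+2}$ and $G_n:=\lfloor K(2^n)^{1/2}\rfloor$. Build a tree of closed axis-parallel cubes with generations $m=0,\ldots,G_n$ and side lengths
\[ s_{n,m}:=t_n(8G_n)^{-m}. \]
Generation $0$ is a single cube. To obtain the children of a cube, divide it into $G_n^d$ congruent cells and shrink each cell about its center by a factor of $8$. Let $Z_n$ be the union of the last generation. Place the trees so that the sets $V_n:=\{\xi : \dist(\xi,Z_n)\le3t_n\}$ are disjoint, and define
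\[ h_n(\xi):=\min\Big\{1,\frac{s_{n,G_n}+\dist(\xi,Z_n)}{t_n}\Big\},\qquad h:=\inf_nh_n. \]
Then $h$ is positive and $\frac14$-Lipschitz, and on $V_n$ it equals the $\frac1{t_n}$-Lipschitz function $h_n$.

The maximal half-open dyadic cubes $I$ whose side $\ell$ satisfies $\ell\le\inf_Ih$ partition $\R^d$. The parent of such an $I$ contains a point $\zeta$ with $h(\zeta)<2\ell$, so
\begin{equation}\label{size} \ell\le h\le\tfrac52\ell\quad\text{on } I. \end{equation}
Let $\tilefam$ consist of the tiles $T:=(2\ell\Id,\text{center of }I)$. The sets $\frac12T$ cover $\R^d$.

If $\ell=1$, put $\rho(T):=1$. If $\ell\le\frac12$, then $h(\zeta)<1$, so $\dist(\zeta,Z_n)<t_n$ for exactly one $n$. In this case put $\rho(T):=2^n$, and note that $\rho(T)T\subset V_n$. In both cases the Lipschitz bounds give $|h-h(\xi_T)|\le\ell/4$ on $\rho(T)T$. By \eqref{size},
\begin{equation}\label{size2} \tfrac12\ell\le h\le3\ell\quad\text{on }\rho(T)T. \end{equation}
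It follows that the tiles containing a given point have at most three different sizes, with at most $3^d$ tiles of each size. It also follows that $\Delta(T,T')\le\log_26$ whenever $T'$ meets $\rho(T)T$, which is (R1).

To check (R2), suppose that $\rho(T)\le t$, where $2^n\le t<2^{n+1}$. Either $\ell=1$, or $T\subset V_{n'}$ for some $n'\le n$. By \eqref{size2} and the monotonicity of $G_n$, we have $3\ell\ge(8G_n)^{-G_n}$, and hence
\[ 0\le\log_2(1/\ell)\le2+G_n\log_2(8G_n)\le5G_n^2. \]
These shapes are covered by $G_n^2\le K(t)$ balls of radius $3$. Thus $\tilefam$ is $(3^{d+1},\frac12,K)$-regular.

\textit{A tile for each cube of a tree.} Fix $n$, and abbreviate $t:=t_n$, $G:=G_n$, and $s_m:=s_{n,m}$. Let $J$ be a cube of generation $m<G$, and let $q_J$ be its center translated by $2s_me_1$. The set $Z_n$ meets $J$, and $Z_n\setminus J$ avoids the interior of the concentric cube $8J$. Therefore $\frac32s_m\le\dist(q_J,Z_n)\le\frac52s_m$, which gives $s_m/t\le h(q_J)\le4s_m/t$. Let $T_J$ be the tile whose dyadic cube contains $q_J$. By \eqref{size}, the side of that dyadic cube satisfies
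\[ \frac{s_m}{3t}\le\ell\le\frac{4s_m}t. \]
If $G\ge2$, consecutive values of $s_m$ have ratio at least $16$, so cubes of different generations receive different tiles. If $G=1$, only one generation is involved.

The image $x_{T_J}(J)$ is a cube with side between $t/8$ and $3t/2$, and its center $y$ satisfies $1+|y|\le3t+\frac54\le4t$. In particular,
\begin{equation}\label{contain} y\in2^{n+5}Q\quad\text{and}\quad E_{1/64}(y)\subset x_{T_J}(J). \end{equation}

\textit{Choice of a branch.} Let $\psi_T$ be windows as in the statement, normalized so that $B=1$. Put $g_T:=\widehat\psi_T$ and $\alpha_{T,n}:=\alpha_n(g_T,\frac1{64})$. By \eqref{contain}, $|g_{T_J}\circ x_{T_J}|\ge\exp(-\alpha_{T_J,n+5})$ at some point of $J$. The cell of $J$ containing this point has side at most $3t/(2G)$ in the coordinates $x_{T_J}$. By \eqref{bernstein}, the child of $J$ in that cell has the property that
\begin{equation}\label{child} |g_{T_J}\circ x_{T_J}|\ge\exp(-\alpha_{T_J,n+5})-\frac{10dRt}G\quad\text{at all of its points.} \end{equation}

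Start at the root and pass repeatedly to this child. We obtain $G$ distinct tiles and one point $\xi$ at which \eqref{child} holds for all of them. By Proposition \ref{besselprop}, one of these tiles $T$ has $|g_T(x_T(\xi))|\le G^{-1/2}$. For this tile,
\[ \exp(-\alpha_{T,n+5})\le(1+10dRt)\,G^{-1/2}. \]
Since $G\ge\frac12K(2^n)^{1/2}$, we have shown that for every $n$ there is a tile $T$ with
\begin{equation}\label{final} \ln K(2^n)\le4\alpha_{T,n+5}+C_d(1+n+R). \end{equation}

Proposition \ref{lowerprop} gives $\alpha_{T,n+5}\le C_d2^n(R+\ln(1/c))$ for every tile. With \eqref{final} and the monotonicity of $K$, this is the asserted bound for $\sup_t t^{-1}\ln K(t)$. If the windows are all equal, then $\alpha_{T,n+5}$ does not depend on $T$. We may then multiply \eqref{final} by $p_n$ and sum over $n$, and Proposition \ref{lowerprop} together with \eqref{dyadic} gives the bound for $\int_1^\infty t^{-2}\ln K(t)\,dt$.
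\end{proof}

\end{document}
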